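\documentclass[pre,onecolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Dynamics of an outlier at any Dyson index and above any bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the largest particle of a Dyson Brownian motion, for any index $\beta>0$, any number $N$ of particles, and any initial condition in which this particle stands alone. We prove that, up to the Baik-Ben Arous-P\'ech\'e time, its trajectory is a straight line plus an explicit Brownian bridge, and we find the size of the remainder up to constant factors. For a rank-one initial condition the remainder grows from $N^{-1}$ to $N^{-2/3}$ as the transition is reached. We also show that the trajectory is a convex function of the noise. As a result, it stays within $O(|\beta-2|N^{-2/3})$ of the solvable $\beta=2$ trajectory throughout the critical window.
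\end{abstract}

\maketitle

\section{Introduction}

An eigenvalue that is detached from the rest of the spectrum of a random matrix merges with it once the noise is strong enough. This is the Baik-Ben Arous-P\'ech\'e (BBP) transition~\cite{EJ,BBP,Peche}. Under Dyson Brownian motion it occurs at a definite time~\cite{Biroli,Allez}. Mateus, T\'ellez and van Wijland~\cite{MTW} solved this dynamics in the Gaussian Unitary Ensemble ($\beta=2$) for a rank-one initial condition. They obtained the exact one-time density, its Gaussian peak before the transition, and its Airy form at the transition. For $\beta\neq2$ they conjectured that the outlier fluctuates as a Brownian bridge, and they proposed other initial conditions and perturbation theory around $\beta=2$ as further problems.

Several neighboring results are known. At a fixed time, the law of the outliers has been found down to the scale of the transition for deformed Wigner matrices~\cite{KY}, and above a general bulk at $\beta=2$~\cite{CP}. The critical law of a rank-one spike is known for every $\beta$~\cite{BV}. As for trajectories, the critical process is known at $\beta=2$~\cite{ADvM}, and a Gaussian limit holds as $\beta\to\infty$ at fixed $N$~\cite{VW}. At general $\beta$, the method of characteristics~\cite{HL,AH} has recently given macroscopic confinement for arbitrary bounded initial data~\cite{HX}, and the Airy$_\beta$ line ensemble at a regular edge~\cite{HXX}. These works do not describe the path of the outlier over its whole lifetime at general $\beta$.

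Here we prove the conjecture of~\cite{MTW} for every $\beta>0$, as a statement about entire paths that holds up to and including the transition time. The bulk is arbitrary, $N$ is finite, and the upper and lower bounds on the error match for every initial condition. We then bound the dependence on $\beta$ inside the critical window, uniformly in $N$. Two observations replace the free fermions of $\beta=2$. Seen from the outlier, the bulk is described by a hierarchy of equations that can be controlled from its first four members. Moreover, the position of the outlier is a convex function of the noise.

We first define the model and state the results. We then derive the hierarchy and use it to follow the outlier, at early times and into the transition. The last section before the conclusion deals with the dependence on $\beta$. The convexity lemma is proved in the appendix.

\section{Dyson Brownian motion}

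\subsection{The model}

We consider $N\geq2$ particles $\lambda_1\geq\dots\geq\lambda_N$ that evolve according to
\begin{equation}\label{eq:DBM}
\dd\lambda_j=\frac1N\sum_{l\neq j}\frac{\dd t}{\lambda_j-\lambda_l}+\frac{\eps}{\sqrt N}\,\dd B_j,\qquad \eps=\sqrt{2/\beta},
\end{equation}
where the $B_j$ are independent standard Brownian motions. We rely on the following theorem of C\'epa and L\'epingle~\cite{CL}. For every $\eps\neq0$ and every ordered initial condition $\lambda_j(0)=a_j$, ties allowed, Eq.~\eqref{eq:DBM} has a unique continuous ordered strong solution for which each $1/|\lambda_j-\lambda_l|$ is locally integrable in time. In particular collisions, which do occur for $\beta<1$, occupy a set of times of measure zero. For $\eps=0$, that is $\beta=\infty$, the solution consists of the zeros of $\ee^{-t\partial_z^2/2N}\prod_j(z-a_j)$.

We let $\eps$ take any real value and always use the same $B_j$. The law of the solution depends only on $|\eps|$. Averages are denoted by $\langle\cdot\rangle$, and $\|X\|_p=\langle|X|^p\rangle^{1/p}$.

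Our only assumption on the initial condition is $a_1>a_2$. It defines a velocity $v$, a time $t^*$ and weights $w_j$ by
\begin{equation}
v=\frac1N\sum_{j\geq2}\frac1{a_1-a_j},\qquad
\frac1{t^*}=\frac1N\sum_{j\geq2}\frac1{(a_1-a_j)^2},\qquad
w_j=\frac{t^*}{N(a_1-a_j)^2}.
\end{equation}
The weights add up to one. Two numbers measure how evenly they are spread:
\begin{equation}\label{eq:etazeta}
\eta=\sum_{j\geq2}w_j^{3/2},\qquad \zeta=\sum_{j\geq2}w_j^2,\qquad \eta^2\leq\zeta\leq\eta^{4/3}\leq1 .
\end{equation}
From the noise acting on the outlier we build a Brownian bridge of duration $t^*$, and we define a remainder $\cR$:
\begin{equation}\label{eq:defR}
b(t)=(t^*-t)\int_0^t\frac{\dd B_1(s)}{t^*-s},\qquad
\lambda_1(t)=a_1+vt+\frac{\eps}{\sqrt N}\,b(t)+\cR(t),
\end{equation}
with $b(t^*)=0$. The bridge term is of order $\sqrt{t^*/N}$. In that unit, the remainder will be of order
\begin{equation}\label{eq:rate}
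r(t)=\frac{\eta}{\Delta(t)}+\sqrt{\frac{\zeta}{\Delta(t)}},\qquad
\Delta(t)=\max\Big(1-\frac t{t^*},\,\eta^{2/3}\Big).
\end{equation}
The function $r$ is nondecreasing, and $\eta^{1/3}\leq r(t^*)\leq2\eta^{1/3}$.

\subsection{Statement of the results}

Fix $\beta_0>0$ and $p\geq1$. None of the constants below depends on $N$ or on the initial condition.

\medskip
\noindent\textbf{(A) Upper bound.} \emph{There is $C=C(\beta_0,p)$ such that, for all $\beta\in[\beta_0,\infty]$ and $0\leq t\leq t^*$,}
\begin{equation}\label{eq:A}
\Big\|\sup_{s\leq t}|\cR(s)|\Big\|_p\leq C\sqrt{t^*/N}\;r(t).
\end{equation}

\noindent\textbf{(B) Lower bound.} \emph{For every finite $\beta>0$ there is $c=c(\beta)>0$ such that, for $t^*/2\leq t\leq t^*$,}
\begin{equation}\label{eq:B}
\Prob\Big(\sup_{s\leq t}|\cR(s)|\geq c\sqrt{t^*/N}\;r(t)\Big)\geq c .
\end{equation}

\noindent\textbf{(C) Dependence on $\beta$.} \emph{The position $\lambda_1(t)$ is a convex function of $\eps$. For $\beta,\beta'\in[\beta_0,\infty]$ and $t\leq t^*$,}
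\begin{equation}\label{eq:C1}
\Big\|\sup_{s\leq t}\big|\cR^{\beta}(s)-\cR^{\beta'}(s)\big|\Big\|_p\leq C\,\big|\beta^{-1/2}-\beta'^{-1/2}\big|\sqrt{t^*/N}\;r(t).
\end{equation}
\emph{For the initial condition $(\lambda_0,0,\dots,0)$, let $I=\{t\geq0:|t/\lambda_0^2-1|\leq WN^{-1/3}\}$ be the critical window, with any $W>0$. Then, with $C=C(\beta_0,p,W)$,}
\begin{equation}\label{eq:C2}
\Big\|\sup_{t\in I}\big|\lambda_1^{\beta}(t)-\lambda_1^{\beta'}(t)\big|\Big\|_p\leq C\,\big|\beta^{-1/2}-\beta'^{-1/2}\big|\,\lambda_0N^{-2/3}.
\end{equation}

\medskip
Since $(\max_jw_j)^{3/2}\leq\eta\leq(\max_jw_j)^{1/2}$, (A) and (B) give a complete criterion at fixed finite $\beta$. Along any sequence of initial conditions, $\sqrt{N/t^*}\sup_{t\leq t^*}|\cR(t)|$ tends to zero in probability \emph{if and only if} $\max_jw_j\to0$. For instance, an outlier placed above equally spaced points in $[0,1]$ follows the bridge as soon as its initial gap is much larger than $1/N$.

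For the initial condition $(\lambda_0,0,\dots,0)$ of~\cite{MTW}, we have $t^*=N\lambda_0^2/(N-1)$, $v=(N-1)/(N\lambda_0)$ and $\zeta=\eta^2=1/(N-1)$. Writing $\asymp$ for equality up to constant factors, we get at any finite $\beta$
\begin{equation}\label{eq:rankone}
\Big\|\sup_{s\leq t}|\cR(s)|\Big\|_p\asymp\frac{\lambda_0}{N\max(1-t/t^*,\,N^{-1/3})},\qquad t^*/2\leq t\leq t^*.
\end{equation}
Taking $p=2$ in (A), we also get
\begin{equation}
\mathrm{Var}\,\lambda_1(t)=\frac{2t(t^*-t)}{\beta Nt^*}\Big[1+O\big(N^{-1/2}(1-t/t^*)^{-3/2}\big)\Big],\qquad \frac12\leq\frac t{t^*}\leq1-N^{-1/3}.
\end{equation}
This is the variance conjectured in~\cite{MTW}. The departure from it that was reported there for $t>t^*/2$ at $N=100$ is therefore a finite-size effect. For large $N$ it is confined to times $1-t/t^*=O(N^{-1/3})$.

\section{Solving the dynamics in the frame of the outlier}

In this section and the next, we measure time in units of $t^*$ and set $x_j(s)=\sqrt{N/t^*}\,\lambda_j(t^*s)$. With the Brownian motions rescaled accordingly,
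\begin{equation}\label{eq:x}
\dd x_j=\sum_{l\neq j}\frac{\dd s}{x_j-x_l}+\eps\,\dd B_j .
\end{equation}
The transition is now at $s=1$, and we write $\delta=\delta(s)=1-s$. The bridge $b$ and the functions $r$ and $\Delta$ are read in these units, and the rescaled remainder is called $R$. The constants $C,c>0$ may change from line to line. They depend only on $p$ and on an upper bound for $|\eps|$, except in Sec.~\ref{sec:lower}. We may assume $p\geq2$. We use two standard facts about continuous martingales $M$ started at zero~\cite{RY}: the Burkholder-Davis-Gundy (BDG) inequality, and the bound $\Prob(\sup|M|\geq x)\leq2\ee^{-x^2/2q}$, valid when the quadratic variation $[M]$ is at most $q$.

\subsection{An exact hierarchy}

As long as $x_1>x_2$, define
\begin{equation}
f_j=\frac1{x_1-x_j}\quad(j\geq2),\qquad m_k=\sum_{j\geq2}f_j^k .
\end{equation}
Initially $m_2=1$, $m_3=\eta$ and $m_4=\zeta$. In what follows $j$ and $l$ run from $2$ to $N$. Because $1/(x_j-x_l)=f_jf_l/(f_j-f_l)$, Eq.~\eqref{eq:x} gives
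\begin{equation}
\dd(x_1-x_j)=\Big[2f_j-\sum_{l\neq j}\frac{f_l^2}{f_j-f_l}\Big]\dd s+\eps\,(\dd B_1-\dd B_j).
\end{equation}
We apply It\^o's formula to $f_j^k$ and sum over $j$. The singular terms cancel upon symmetrization:
\begin{equation}
\sum_{j\neq l}\frac{f_j^{k+1}f_l^2}{f_j-f_l}
=\frac12\sum_{j\neq l}f_j^2f_l^2\,\frac{f_j^{k-1}-f_l^{k-1}}{f_j-f_l}
=\frac12\sum_{i=2}^km_im_{k+2-i}-\frac{k-1}2\,m_{k+2}.
\end{equation}
Collisions within the bulk therefore play no role, and we arrive at
\begin{equation}\label{eq:hier}
\dd m_k=\Big[\frac k2\sum_{i=2}^km_im_{k+2-i}+\gamma_km_{k+2}\Big]\dd s+k\eps\sum_{j}f_j^{k+1}(\dd B_j-\dd B_1),\qquad
\gamma_k=k(k+1)\eps^2-\frac{k(k+3)}2 .
\end{equation}
The quadratic variation of $m_k$ grows at the rate $k^2\eps^2(m_{k+1}^2+m_{2k+2})$.

We next express the remainder in these variables. We have $\dd x_1=m_1\dd s+\eps\,\dd B_1$, $\dd b=\dd B_1-b\,\dd s/\delta$ and $\dd(b/\delta)=\dd B_1/\delta$. Hence $R(s)=\int_0^sV$, where $V=m_1-m_1(0)+\eps b/\delta$. Equation~\eqref{eq:hier} at $k=1$ then yields
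\begin{equation}\label{eq:V}
\dd V=\gamma_1m_3\,\dd s+\eps\Big(\frac1\delta-m_2\Big)\dd B_1+\eps\sum_jf_j^2\,\dd B_j,\qquad V(0)=0 .
\end{equation}
At $\eps=0$ this reads $\ddot x_1=-2m_3$, which is the classical Calogero-Moser equation for the zeros of a solution of the heat equation~\cite{CC}. The drift coefficient $\gamma_1=2\eps^2-2$ vanishes precisely at $\beta=2$.

\subsection{Closing the hierarchy}

If the noise and the $\gamma_k$ terms are dropped, the equations for $k=2,3,4$ become $\dot\mu_2=\mu_2^2$, $\dot\mu_3=3\mu_2\mu_3$ and $\dot\mu_4=4\mu_2\mu_4+2\mu_3^2$. With our initial values their solution is
\begin{equation}
\mu_2=\frac1\delta,\qquad\mu_3=\frac\eta{\delta^3},\qquad\mu_4=\frac\zeta{\delta^4}+\frac{2s\eta^2}{\delta^5}.
\end{equation}
Let $\tau$ be the first time $s<1$ at which $\max_{k=2,3,4}|\ln(m_k/\mu_k)|=1$, with $\tau=\infty$ if there is none. Up to $\tau$ the outlier has met no other particle, so Eq.~\eqref{eq:hier} applies. We now prove that, for $t<1$,
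\begin{equation}\label{eq:tau}
\Prob(\tau\leq t)\leq C\ee^{-c/\rho(t)},\qquad \rho(t)=\frac{\eta^{2/3}t}{1-t}.
\end{equation}
Characteristics combined with a stopping time are the basis of~\cite{HL,AH}. The difference here is that we ride on the outlier itself, so that no local law for the bulk is needed.

Let $\theta\in(0,1]$ be a small constant, to be fixed below, and write $\rho=\rho(t)$. If $\rho>\theta$, Eq.~\eqref{eq:tau} holds with a large enough $C$. We thus assume $\rho\leq\theta$, and we stop all processes at $t\wedge\tau$. Since $\eta^{2/3}/\delta(s)=\eta^{2/3}+\rho(s)$, we have
\begin{equation}\label{eq:two}
\eta^{2/3}\leq2\delta(s)\qquad\text{whenever }\rho(s)\leq1 .
\end{equation}
The higher members of the hierarchy are bounded by the lower ones through $f=\max_jf_j$:
\begin{equation}\label{eq:close}
m_{k+1}\leq f\,m_k,\qquad f^2\leq m_3^{2/3}\leq C\eta^{2/3}/\delta^2,\qquad\int_0^{t\wedge\tau}f^2\,\dd s\leq C\rho .
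\end{equation}

We begin with $u=1/m_2-\delta$, which starts from zero. By It\^o's formula,
\begin{equation}
\dd u=\Big[-\gamma_2\frac{m_4}{m_2^2}+4\eps^2\,\frac{m_3^2+m_6}{m_2^3}\Big]\dd s+\dd M_2,\qquad
\dd[M_2]=4\eps^2\,\frac{m_3^2+m_6}{m_2^4}\,\dd s,
\end{equation}
where $M_2$ is a martingale. As $m_6\leq m_3^2\leq m_2m_4$, the drift is at most $C\delta^2\mu_4$ in absolute value, and $\dd[M_2]\leq C\eta^2\delta^{-2}\dd s$. Integration gives
\begin{equation}\label{eq:u}
|u-M_2|\leq Cs\Big(\frac\zeta\delta+\frac{\eta^2}{\delta^2}\Big),\qquad[M_2]\leq C\,\frac{s\eta^2}\delta .
\end{equation}
By Eqs.~\eqref{eq:etazeta} and \eqref{eq:two}, these two bounds are at most $C\rho\,\delta(t)$ and $C\rho\,\delta(t)^2$, respectively.

For $k=3$ and $k=4$, Eqs.~\eqref{eq:hier} and \eqref{eq:close} give
\begin{equation}
\dd\ln m_3=[3m_2+O(f^2)]\,\dd s+\dd M_3,\qquad
\dd m_4=2m_3^2\,\dd s+m_4\,\dd Y,\qquad
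\dd Y=[4m_2+O(f^2)]\,\dd s+\dd M_4,
\end{equation}
where the martingales satisfy $[M_3],[M_4]\leq C\rho$. Setting $Z=\exp(Y-[Y]/2)$ with $Y(0)=0$, variation of constants gives
\begin{equation}\label{eq:m4}
m_4(s)=Z(s)\Big(\zeta+2\int_0^s\frac{m_3^2}Z\Big).
\end{equation}

Consider the event on which $\sup|M_2|\leq\theta\,\delta(t)$, $\sup|M_3|\leq\theta$ and $\sup|M_4|\leq\theta$. Its complement has probability at most $6\ee^{-c\theta^2/\rho}$. On this event $|u|\leq C\theta\,\delta(t)$, so that
\begin{equation}
|m_2-\mu_2|=\frac{m_2|u|}\delta\leq C\theta\,\frac{\delta(t)}{\delta^2},\qquad\int_0^{t\wedge\tau}|m_2-\mu_2|\,\dd s\leq C\theta .
\end{equation}
It follows that $\ln(m_2/\mu_2)$, $\ln(m_3/\mu_3)$ and $\ln(Z\delta^4)$ are all $O(\theta)$. By Eq.~\eqref{eq:m4}, so is $\ln(m_4/\mu_4)$. We fix $\theta$ so small that the three logarithms defining $\tau$ stay below $1/2$ on $[0,t\wedge\tau]$. By continuity $\tau>t$ on this event, which proves Eq.~\eqref{eq:tau}.

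\section{Analysis of the outlier trajectory}

\subsection{Before the transition}

Suppose that $\rho(t)\leq1$. For $s\leq t$, Eq.~\eqref{eq:two} shows that $\delta\leq\Delta\leq2\delta$. Together with Eq.~\eqref{eq:etazeta} and the identity $1/\delta^2=1/\delta+s/\delta^2$, this gives
\begin{equation}\label{eq:compare}
r\asymp\frac\eta\delta+\sqrt{\frac\zeta\delta},\qquad r\leq C\sqrt\delta,\qquad\mu_3\leq C\frac r{\delta^2},\qquad\mu_4\asymp\frac{r^2}{\delta^3}.
\end{equation}
Equation~\eqref{eq:u} and the BDG inequality then yield $\|u(s\wedge\tau)\|_p\leq C(r^2+r\sqrt\delta)\leq Cr\sqrt\delta$. Hence
\begin{equation}\label{eq:m2}
\big\|(m_2-1/\delta)\,\one_{s<\tau}\big\|_p\leq C\,r/\delta^{3/2}.
\end{equation}
We insert these estimates into Eq.~\eqref{eq:V}. By the BDG and Minkowski inequalities, and because $r$ is nondecreasing,
\begin{equation}
\|V(s\wedge\tau)\|_p\leq C\int_0^s\frac r{\delta^2}+C\Big(\int_0^s\frac{r^2}{\delta^3}\Big)^{1/2}\leq C\,\frac{r(s)}{\delta(s)} .
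\end{equation}
One more integration, using the explicit form of $r$, gives
\begin{equation}\label{eq:early}
\Big\|\one_{\tau>t}\sup_{s\leq t}|R(s)|\Big\|_p\leq C\,r(t)\qquad\text{when }\rho(t)\leq1 .
\end{equation}
It remains to treat the event $\tau\leq t$, and the times at which $\rho>1$.

\subsection{Reaching the transition}

Both are covered by the estimate
\begin{equation}\label{eq:crit}
\Big\|\sup_{s\leq1}|R(s)|\Big\|_p\leq C\eta^{1/3},
\end{equation}
which we now prove. The hierarchy is no longer under control when $\delta\lesssim\eta^{2/3}$, so we argue by comparison, using the two parts of the lemma in Appendix~\ref{app}.

\emph{Bound from above.} We compare with an outlier that starts further out, and whose transition therefore comes later. Let $K\geq1$ be an integer, and set
\begin{equation}
h=\min(1,K\eta^{2/3}),\qquad t_K=1-h,\qquad y=K\eta^{-1/3}.
\end{equation}
Since $\rho(t_K)\leq1/K$, Eqs.~\eqref{eq:tau} and \eqref{eq:early} control the interval $[0,t_K]$. There, outside an event of probability at most $C\ee^{-cK}$, the supremum of $|R|$ has norm at most $C\eta^{1/3}$.

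Let $\hat x$ be the solution driven by the same noise, with the outlier initially moved up by $y$. Part (i) of the lemma gives $x_1\leq\hat x_1$. We introduce
\begin{equation}
n_k(z)=\sum_j\Big(\frac{f_j(0)}{1+zf_j(0)}\Big)^k,\qquad n_k'=-k\,n_{k+1}.
\end{equation}
The raised outlier has velocity $n_1(y)$ and transition time $T=1/n_2(y)>1$. At $s=1$, its relative distance from the transition is
\begin{equation}
D=1-\frac1T=2\int_0^yn_3(z)\,\dd z .
\end{equation}
The function $n_3$ decreases from $n_3(0)=\eta$. Since $f_j(0)\leq\eta^{1/3}$, we have $n_3(z)\geq\eta/8$ for $z\leq\eta^{-1/3}$, and $n_2(y)\geq(1+K)^{-2}$. Therefore
\begin{equation}\label{eq:D}
\max\big(\tfrac14\eta^{2/3},\,2y\,n_3(y)\big)\leq D\leq2K\eta^{2/3},\qquad T\leq(1+K)^2 .
\end{equation}
The natural units of $\hat x$ are $T$ for time and $\sqrt T$ for space, and its parameter $\eta$ is $n_3(y)T^{3/2}$. At $s=1$, its parameter $\rho$ is thus
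\begin{equation}
\hat\rho=\frac{n_3(y)^{2/3}}D\leq(2y)^{-2/3}D^{-1/3}\leq K^{-2/3}.
\end{equation}
We may then apply Eqs.~\eqref{eq:tau} and \eqref{eq:early} to $\hat x$, together with the second bound in Eq.~\eqref{eq:compare}. Outside an event of probability at most $C\ee^{-cK^{2/3}}$, the remainder $\hat R$ of the raised outlier has a supremum over $[0,1]$ of norm at most $C\sqrt{TD}\leq CK^{3/2}\eta^{1/3}$.

Let $\hat b$ be the bridge of duration $T$. Since $n_1(0)-n_1(y)=\int_0^yn_2\geq y(1-D)$, for $t_K\leq s\leq1$ we have
\begin{equation}
R\leq\hat R+\eps(\hat b-b)+y-s\,[n_1(0)-n_1(y)]\leq\hat R+\eps(\hat b-b)+y(h+D).
\end{equation}
The last term is at most $3K^2\eta^{1/3}$. By time reversal, the supremum of a Brownian bridge over a final stretch of length $\ell$ has norm at most $C\sqrt\ell$. For both bridges we can take $\ell\leq T-t_K=TD+h\leq CK^3\eta^{2/3}$.

Collecting these bounds, we have constructed events $G_K$ such that, for every $p$,
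\begin{equation}
\Prob(G_K^c)\leq C\ee^{-cK^{2/3}},\qquad\Big\|\one_{G_K}\sup_{s\leq1}R\Big\|_p\leq CK^2\eta^{1/3}.
\end{equation}
Note that $\sup R\geq R(0)=0$. We decompose according to the first $K$ for which $G_K$ occurs, with $G_0=\emptyset$. H\"older's inequality gives
\begin{equation}\label{eq:above}
\Big\|\sup_{s\leq1}R\Big\|_p\leq\sum_{K\geq1}\Big\|\one_{G_K}\sup_{s\leq1}R\Big\|_{2p}\Prob(G_{K-1}^c)^{1/2p}\leq C\eta^{1/3}.
\end{equation}

\emph{Bound from below.} Convexity turns an upper bound into a lower bound. We display $\eps$ as a subscript. Part (ii) of the lemma, applied to the noises $\eps B$ and $-\eps B$, says that their two outliers lie on average above the noiseless one. The two bridge terms cancel, so that
\begin{equation}\label{eq:reflect}
R_\eps(s)\geq2R_0(s)-R_{-\eps}(s).
\end{equation}
Equation~\eqref{eq:above} applies to $R_{-\eps}$. At $\eps=0$ all the $\gamma_k$ are negative, so that $\dot m_2\leq m_2^2$ and $\dot m_3\leq3m_2m_3$. Thus $m_2\leq1/\delta$ and $m_3\leq\eta/\delta^3$ for all $s<1$. We also have $m_3\leq m_2^{3/2}\leq\delta^{-3/2}$. Integrating $\ddot R_0=-2m_3$ twice, we find for $s\leq1$
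\begin{equation}
0\leq-R_0(s)\leq2\int_0^1\min\big(\eta\,\delta^{-2},\,\delta^{-1/2}\big)\,\dd\delta\leq6\eta^{1/3}.
\end{equation}
With Eqs.~\eqref{eq:above} and \eqref{eq:reflect}, this proves Eq.~\eqref{eq:crit}.

We can now conclude the proof of (A). If $t=1$ or $\rho(t)>1$, then $\delta(t)<\eta^{2/3}$ and $r(t)\geq\eta^{1/3}$, so Eq.~\eqref{eq:crit} suffices. If $\rho(t)\leq1$, we use Eq.~\eqref{eq:early} on the event $\tau>t$. On its complement, H\"older's inequality with Eqs.~\eqref{eq:tau} and \eqref{eq:crit} gives a contribution of at most
\begin{equation}
C\eta^{1/3}\ee^{-c/\rho(t)}\leq C\eta^{1/3}\rho(t)\leq C\eta/\delta(t)\leq C\,r(t).
\end{equation}
Restoring the original units gives Eq.~\eqref{eq:A}.

\subsection{The remainder cannot be smaller}\label{sec:lower}

We turn to (B), whose origin is the last term in Eq.~\eqref{eq:V}: the noise of the bulk, which no drift can cancel over short times. We fix $\eps>0$, on which the constants now depend, and $t\in[1/2,1]$. Two numbers $\rho_0\in(0,1]$ and $\alpha\in(0,1/2]$ will be chosen below.

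Let $t_0$ be the largest time not exceeding $t$ such that $\rho(t_0)\leq\rho_0$, and write $\delta_0=1-t_0$ and $r_0=r(t_0)$. Either $t_0=t$, or $\rho(t_0)=\rho_0$. In the second case $t_0/\delta_0\geq\rho_0$ and $\Delta(t_0)\leq\eta^{2/3}/\rho_0$. In both cases
\begin{equation}\label{eq:t0}
t_0\geq\rho_0/2,\qquad r_0\geq\rho_0\,r(t).
\end{equation}
Set $h=\alpha t_0\delta_0$. The interval $[t_0-2h,t_0]$ lies in $[0,t_0]$, and on it $\delta_0\leq\delta\leq2\delta_0$. With the tent function $\psi(s)=\max(0,h-|s-t_0+h|)$, an integration by parts gives
\begin{equation}\label{eq:second}
R(t_0)-2R(t_0-h)+R(t_0-2h)=\int\psi\,\dd V\qquad\text{on the event }\tau>t_0 .
\end{equation}

Let $J$ be the martingale part of the right-hand side, stopped at $\tau$. Its quadratic variation is at least $\eps^2\int\psi^2m_4\one_{s<\tau}\,\dd s$. Provided that $\Prob(\tau\leq t_0)\leq1/2$, Eqs.~\eqref{eq:compare} and \eqref{eq:m2} and the BDG inequality give
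\begin{equation}
c\,r_0(h/\delta_0)^{3/2}\leq\|J\|_2\leq\|J\|_4\leq C\,r_0(h/\delta_0)^{3/2},
\end{equation}
with constants independent of $\rho_0$ and $\alpha$. By the Paley-Zygmund inequality there is a constant $c_1\in(0,1]$, also independent of them, such that $|J|\geq c_1r_0(h/\delta_0)^{3/2}$ with probability at least $c_1$. On the event $\tau>t_0$, the drift part of Eq.~\eqref{eq:second} is at most $Cr_0(h/\delta_0)^2$ in absolute value.

Using Eq.~\eqref{eq:tau}, we choose $\rho_0$ such that $\Prob(\tau\leq t_0)\leq c_1/2$. We then choose $\alpha$ so small that the bound on the drift is at most half the lower bound on $|J|$. With probability at least $c_1/2$,
\begin{equation}
4\sup_{s\leq t}|R(s)|\geq\tfrac12c_1r_0(\alpha t_0)^{3/2}.
\end{equation}
In view of Eq.~\eqref{eq:t0}, this proves (B).

\section{Moving away from $\beta=2$}

We return to the original units. By part (ii) of the lemma, $\lambda_1(t)$ is convex in $\eps$. So is $\cR(t)$, which differs from it by an affine function of $\eps$. Set $\eps_0=\sqrt{2/\beta_0}$. The slopes of a convex function $\varphi$ on $[0,\eps_0]$ lie between its slopes on $[-\eps_0,0]$ and on $[\eps_0,2\eps_0]$. Hence, for $\eps,\eps'\in[0,\eps_0]$,
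\begin{equation}\label{eq:lip}
|\varphi(\eps)-\varphi(\eps')|\leq\frac{|\eps-\eps'|}{\eps_0}\sum_{k=-1}^2|\varphi(k\eps_0)| .
\end{equation}
We take $\varphi=\cR(s)$ and use (A) for each of the four terms. This proves Eq.~\eqref{eq:C1}.

Consider now the rank-one initial condition, with $\lambda_0=1$ by scaling. The window $I$ extends on both sides of the transition. By Eq.~\eqref{eq:lip} with $\varphi=\lambda_1(t)-2\sqrt t$, Eq.~\eqref{eq:C2} will follow if we show that, for each fixed real $\eps$,
\begin{equation}\label{eq:window}
\Big\|\sup_{t\in I}\big|\lambda_1(t)-2\sqrt t\,\big|\Big\|_p\leq CN^{-2/3},
\end{equation}
where $C$ now also depends on $W$.

For the bound from above, we move the outlier initially to $a=1+WN^{-1/3}$. Its transition time $Na^2/(N-1)$ is later than every $t\in I$, by at most $CN^{-1/3}$, and its velocity is at most $1/a$. Part (i) of the lemma gives, for $t\in I$,
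\begin{equation}
\lambda_1(t)-2\sqrt t\leq\frac{(a-\sqrt t)^2}a+\frac\eps{\sqrt N}\,\hat b(t)+\hat\cR(t),
\end{equation}
where the hats refer to the raised outlier. The first term is at most $CN^{-2/3}$. The supremum of the second has norm at most $CN^{-1/2}N^{-1/6}$, and that of the third has norm at most $CN^{-2/3}$ by (A).

For the bound from below, take first $\eps=0$. The outlier then lies above the top particle of the noiseless system started with all particles at the origin. That particle sits at $\sqrt{2t/N}$ times the largest zero of the Hermite polynomial $H_N$, and this zero equals $\sqrt{2N+1}-O(N^{-1/6})$~\cite{Szego}. Thus $\lambda_1(t)-2\sqrt t\geq-CN^{-2/3}$ on $I$ at $\eps=0$. The reflection argument of Eq.~\eqref{eq:reflect} extends the lower bound to every $\eps$. This proves Eq.~\eqref{eq:window}, and with it (C).

Taking $\beta'=2$, we see that in the critical scaling the whole path of the outlier lies within $O(|\beta-2|)$ of the $\beta=2$ path, uniformly in $N$. The power $N^{-2/3}$ in Eq.~\eqref{eq:C2} cannot be improved. Indeed, the path is deterministic at $\beta=\infty$, while at $\beta=2$ it fluctuates on that scale~\cite{Peche}.

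Convexity also orders the different values of $\beta$. Let $\Phi\geq0$ be a measurable, nondecreasing and convex functional of the path of $\lambda_1$. Then $\langle\Phi\rangle$ is convex and even in $\eps$. It is therefore \emph{nonincreasing in $\beta$}, for every $N$ and every initial condition. For example, the exact one-body density $n(\lambda,t)$ found in~\cite{MTW} at $\beta=2$ gives, for the same initial condition,
\begin{equation}
\big\langle\max(\lambda_1(t)-x,0)\big\rangle_\beta\leq\int_x^\infty(\lambda-x)\,n(\lambda,t)\,\dd\lambda\qquad\text{for all }\beta\geq2 .
\end{equation}
Earlier comparisons between values of $\beta$~\cite{Bas1,Bas2} concern the undeformed ensembles at a single time, and they change $N$ along with $\beta$.

\section{Conclusion}

The Brownian bridge proposed in~\cite{MTW} describes the outlier over its whole lifetime, for every $\beta>0$ and above any bulk in which no single particle carries a finite fraction of the weights $w_j$. The bulk enters the leading behavior only through $v$ and $t^*$, and it enters the size of the correction only through $\eta$ and $\zeta$. In the critical window, convexity shows that a small change of $\beta$ has a proportionally small effect on the rescaled path. We have not computed the coefficient of $\beta-2$ there, nor a closed form for the critical density at $\beta\neq2$. Equation~\eqref{eq:hier}, whose coefficients are affine in $1/\beta$, may be a useful starting point. It would also be natural to treat an outlier lying in a gap between two bulks, where the $f_j$ no longer share a sign.

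\appendix
\section{Lemma}\label{app}

Call $x=(x_1\geq\dots\geq x_N)$ a solution driven by the continuous path $U$ if $x$ is continuous, each $1/|x_j-x_l|$ is locally integrable in time, and
\begin{equation}
x_j(s)=x_j(0)+U_j(s)+\int_0^s\sum_{l\neq j}\frac{\dd s'}{x_j-x_l}.
\end{equation}
The lemma is deterministic, and it has two parts.

\medskip
\noindent(i) \emph{If $x$ and $x'$ have the same driving path and $x_j(0)\leq x'_j(0)$ for all $j$, then $x_j(s)\leq x'_j(s)$ for all $j$ and $s$.}

\smallskip
\noindent(ii) \emph{Let $x$ and $x'$ be driven by $U$ and $U'$, and let $0\leq\alpha\leq1$. Let $y$ start from $\alpha x(0)+(1-\alpha)x'(0)$ and be driven by $\alpha U+(1-\alpha)U'$. Then, for all $k$ and $s$,}
\begin{equation}
\sum_{j\leq k}y_j(s)\leq\alpha\sum_{j\leq k}x_j(s)+(1-\alpha)\sum_{j\leq k}x'_j(s).
\end{equation}

\medskip
Part (i) is standard, see~\cite[Sec.~4.3]{AGZ}. Part (ii) is a counterpart, for the driving noise at any $\beta$, of Ky Fan's inequality for sums of Hermitian matrices. For regular differential equations, convex dependence on the initial data is known to follow when the vector field is convex and quasimonotone~\cite{KMS}. The point here is that Dyson's drift has both properties when written in terms of partial sums. We give a direct proof that allows collisions.

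Both parts use the following fact. The maximum of finitely many absolutely continuous functions is absolutely continuous, and at almost every time its derivative is that of any function attaining the maximum. We may also discard the null set of collision times.

For (i), the differences $x_i-x'_i$ are absolutely continuous. If $i$ maximizes this difference, then $x_i-x_l\geq x'_i-x'_l$ for every $l\neq i$, and the two sides have the same sign. Hence $1/(x_i-x_l)\leq1/(x'_i-x'_l)$. The maximum is therefore nonincreasing, which proves (i).

For (ii), set $z=\alpha x+(1-\alpha)x'$, $e=y-z$ and $Q_k=\sum_{j\leq k}e_j$. The driving paths cancel in $e$, so the $Q_k$ are absolutely continuous. They vanish initially, and $Q_0=Q_N=0$ at all times. The drift of the $k$th partial sum of a solution is
\begin{equation}
F_k(x)=\sum_{i\leq k<j}\frac1{x_i-x_j},
\end{equation}
which is convex on strictly ordered configurations. Therefore $\dot Q_k\leq F_k(y)-F_k(z)$. Bounding $F_k$ from below by its tangent at $y$ gives
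\begin{equation}
F_k(z)-F_k(y)\geq\sum_{i\leq k<j}\frac{e_i-e_j}{(y_i-y_j)^2}=\sum_{i\leq k}A_ie_i-\sum_{j>k}A'_je_j ,
\end{equation}
where $A_i=\sum_{j>k}(y_i-y_j)^{-2}$ increases with $i$, and $A'_j=\sum_{i\leq k}(y_i-y_j)^{-2}$ decreases with $j$. With $A_0=A'_{N+1}=0$, summation by parts turns the right-hand side into
\begin{equation}
\sum_{i=1}^k(A_i-A_{i-1})(Q_k-Q_{i-1})+\sum_{j=k+1}^N(A'_j-A'_{j+1})(Q_k-Q_j).
\end{equation}
If $k$ maximizes $Q_k$ over $0\leq k\leq N$, every term is nonnegative, and so $\dot Q_k\leq0$. Thus $\max_kQ_k$ is nonincreasing and stays equal to zero. This proves (ii).

\end{document}
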